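\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\artanh}{artanh}

\title{Patience and Learning Traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

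\begin{document}
\maketitle

\begin{abstract}
A society repeatedly chooses among correlated Gaussian sources in order to predict an unknown state. \citet{LM18} characterize its long-run behavior when agents are myopic and no two sets of sources tie for best. We give the characterization for every discount factor $\delta\in[0,1)$ and every signal structure. Each candidate set of sources has a patience threshold, and it can trap society if and only if $\delta$ is strictly below that threshold. With $K$ unknowns, society always attains a fraction $\delta^{K-1}$ of the optimal speed of learning, and this constant is sharp. When sets of sources tie, posterior precision still grows linearly with a convergent remainder, but observation frequencies can oscillate forever.
\end{abstract}

\section{Introduction}

A research community often has two ways to proceed. It can keep using methods that it knows how to interpret, or it can turn to better methods whose output is useless until some calibration has been done. Calibration helps only later researchers, so the choice depends on how much they count.

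\citet{LM18} model this choice with a finite set of Gaussian sources, each of which mixes a payoff-relevant state with confounding variables. Their main theorem concerns myopic agents. Under a uniqueness assumption, society settles on a set of sources that is best within the subspace it spans, and each such set is selected by some priors. A set that is best in its subspace but not overall is a \emph{learning trap}. They also show that traps survive a small amount of patience, and that their effect on frequencies vanishes as $\delta\to1$. These results do not say what happens at a given discount factor, or what happens without uniqueness.

We answer both questions. To each set $\cI$ that is best in its subspace we attach a threshold $\delta_\cI$, which depends on the signal coefficients alone.
\begin{itemize}
\item \emph{Below the threshold:} There is an open set of priors from which society never leaves $\cI$.
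\item \emph{At or above the threshold:} The set $\cI$ is not the long-run outcome from any prior.
\end{itemize}
Every optimal path ends in a set of the first kind (Theorem \ref{thm:main}). Sources outside that set are observed only finitely often, and posterior precision equals a linear function of time plus a convergent remainder. When the best set is unique, signal counts stay within a constant of their targets.

Any positive amount of patience limits the damage that a trap can do. Myopic agents can learn arbitrarily slowly. We show that a society with discount factor $\delta$ achieves at least $\delta^{K-1}$ times the optimal speed, where $K$ is the number of unknowns, and that no larger constant is valid (Theorem \ref{thm:bound} and Corollary \ref{cor:bound}).

One might also expect long-run frequencies to exist without the uniqueness assumption, at least when agents break their indifferences sensibly. This is false. We exhibit six sources and an open set of priors for which frequencies cycle forever under every tie-breaking rule (Proposition \ref{prop:cycle}). Convergence to a \emph{set} of optimal frequencies is therefore the right general statement.

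\subsection{Related Literature}

The model and the notion of subspace-optimality are due to \citet{LM18}, who build on \citet{SY16} and \citet{LMS18}. At $\delta=0$ and under their uniqueness assumption, our Theorem \ref{thm:main} reduces to their Theorem 2 and its bounded-residual refinement. The published version, \citet{LM20}, recasts subspace-optimality in terms of complementarity and obtains exactly optimal frequencies for $\delta$ close to $1$, again under uniqueness. To our knowledge, the outcomes at intermediate discount factors and under ties have not been characterized. We borrow two ideas from \citet{LM18}. One is to build a trap from a prior that is precise on a subspace and diffuse elsewhere. The other is that a late agent can always raise precision at almost the best rate available in the subspace already explored.

\citet{LMS18,LMS22} study forward-looking acquisition when no source is redundant, so that traps do not arise. In experimental design, the benchmark of Section \ref{sec:benchmark} goes back to \citet{Elfving}. \citet{WuWynn} and \citet{Atwood} study the convergence of iterative design algorithms, and \citet{Mussmann} bounds the finite-horizon risk of the greedy rule. These algorithms do not optimize a discounted objective. Our threshold compares a deterministic bandit arm with a safe arm, in the manner of \citet{Gittins}. The proof of Theorem \ref{thm:bound} uses the upward rounding of designs studied by \citet{PR92}.

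\section{Framework}

The state vector $\theta=(\omega,b_1,\dots,b_{K-1})'$ is normal, with positive definite prior precision matrix $P_0$. Only $\omega$ is payoff-relevant. An observation of source $i\in[N]=\{1,\dots,N\}$ is a fresh draw of
\[
X_i=c_i'\theta+\epsilon_i,\qquad \epsilon_i\sim\mathcal N(0,1).
\]
In each period $t=1,2,\dots$ one source is observed publicly, and then $\omega$ is predicted under quadratic loss. Losses are discounted by $\delta\in[0,1)$.

A set $\cA\subseteq[N]$ is \emph{spanning} if $e_1=(1,0,\dots,0)'$ lies in the span of $\{c_i:i\in\cA\}$. It is \emph{minimally spanning} if no proper subset is also spanning. We write $\overline\cA$ for the set of all sources whose coefficient vectors lie in that span. Our only assumption on the coefficients is that $[N]$ is spanning.

\section{Preliminaries}

A \emph{path} is a sequence of sources. Let $m_i(t)$ count the observations of source $i$ through period $t$. The posterior precision matrix and the posterior precision about $\omega$ are
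\[
P_t=P_0+\sum_i m_i(t)\,c_ic_i',\qquad \tau_t=1/[P_t^{-1}]_{11}.
\]
The expected loss in period $t$ is $1/\tau_t$. It does not depend on signal realizations, so it suffices to consider deterministic paths.

A path is \emph{$\delta$-optimal} if, for every $t\ge0$, its continuation minimizes $\sum_{s\ge1}\delta^{s-1}/\tau_{t+s}$ given $m(t)$. Such paths exist by compactness, and our results apply to all of them. For $\delta>0$ they solve the planner's problem. For $\delta=0$ they are the myopic paths of \citet{LM18}, with arbitrary tie-breaking. We call $\lim_t\tau_t/t$ the \emph{speed of learning}.

\section{Optimal Benchmark}\label{sec:benchmark}

For a minimal spanning set $\cS$ there is a unique representation $e_1=\sum_{i\in\cS}\beta^\cS_ic_i$. Put
\[
\phi(\cS)=\sum_{i\in\cS}|\beta_i^\cS|,\qquad \lambda_i^\cS=|\beta_i^\cS|/\phi(\cS),
\]
with $\lambda^\cS_i=0$ for $i\notin\cS$. Sampling with frequencies $\lambda^\cS$ gives speed $1/\phi(\cS)^2$.

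Let $\cA$ be spanning. Its \emph{best sets} are the minimal spanning subsets of $\overline\cA$ that minimize $\phi$. Let $1/\rho(\cA)$ be the minimum value, and let $\Lambda(\cA)$ be the convex hull of the vectors $\lambda^\cS$ over best sets $\cS$. The \emph{core} of $\cA$ is the union of its best sets. The highest feasible speed is $\rho_*^2$, where $\rho_*=\rho([N])$.

\begin{definition}
A spanning set is \emph{subspace-optimal} if it equals its own core.
\end{definition}

The core of $\cA$ has the same best sets as $\cA$, so every core is subspace-optimal. For minimal spanning sets this is the definition of \citet{LM18}. Their assumption of a Unique Minimizer in Every Subspace says that all subspace-optimal sets are minimally spanning.

We will use the following form of linear programming duality. Write $\cH=\{x\in\R^K:x_1=1\}$.

\begin{lemma}\label{lem:dual}
Let $\cA$ be spanning, with core $\cI$ and $\rho=\rho(\cA)$.
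\begin{enumerate}
\item[(i)] Every $x\in\cH$ satisfies $\max_{i\in\overline\cA}|c_i'x|\ge\rho$.
\item[(ii)] There is $x^*\in\cH$ such that $c_i'x^*=\rho\sign(\beta_i^\cS)$ for every best set $\cS$ and $i\in\cS$, while $|c_j'x^*|<\rho$ for $j\in\overline\cA\setminus\cI$.
\item[(iii)] Change the signs of the vectors $c_i$ so that $c_i'x^*=\rho$ on $\cI$. Then $\Lambda(\cA)$ is the set of $\lambda\ge0$ supported in $\cI$ with $\sum_i\lambda_ic_i=\rho e_1$.
\end{enumerate}
\end{lemma}

Changing signs does not affect the model. We adopt the normalization in (iii) whenever one subspace-optimal set $\cI$ is under discussion. Let $W_\cI$ be the orthogonal complement of $\{c_i:i\in\cI\}$, and put
\[
d(\cI)=\dim W_\cI\le K-1,\qquad
\cX_\cI=x^*+W_\cI=\{x:c_i'x=\rho(\cI)\text{ for all }i\in\cI\}\subseteq\cH .
\]
Thus $d(\cI)$ is the number of directions about which $\cI$ is silent.

\section{Main Results}

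\subsection{Learning Traps}

We begin with the leading example of \citet{LM18}.

\begin{example}\label{ex:trap}
The sources are $X_1=\omega+\epsilon_1$, $X_2=3\omega+b_1+\epsilon_2$ and $X_3=b_1+\epsilon_3$. The set $\{1\}$ is subspace-optimal and has speed $1$, while $\{2,3\}$ has speed $9/4$. Suppose that $b_1$ is very uncertain. A first observation of $X_2$ or $X_3$ then adds almost no precision, while one observation of each adds $9/2$. Leaving the trap is an investment, and patience determines whether it is made.
\end{example}

To value such investments in general, fix a subspace-optimal set $\cI$. For a count vector $n$ define
\[
G_\cI(n)=\min_{x\in\cX_\cI}\ \sum_{j}n_j\,(c_j'x)^2 .
\]
This is the precision that the observations $n$ add for a society that has sampled $\cI$ optimally for a very long time and has a flat prior in the remaining directions. Each observation from $\cI$ raises $G_\cI$ by exactly $\rho(\cI)^2$. The net value of leaving $\cI$ is
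\begin{equation}\label{eq:Gamma}
\Gamma_\cI(\delta)=\max\ (1-\delta)\sum_{s\ge1}\delta^{s-1}\big[G_\cI(n(s))-\rho(\cI)^2s\big].
\end{equation}
The maximum is over sequences of sources $j_1,j_2,\dots$ with $j_1\notin\cI$, and $n(s)$ counts the first $s$ of them. If $\cI=[N]$ we set $\Gamma_\cI=-\infty$.

\begin{definition}
The \emph{patience threshold} of $\cI$ is $\delta_\cI=\inf\{\delta\in[0,1):\Gamma_\cI(\delta)\ge0\}$, with $\delta_\cI=1$ if there is no such $\delta$.
\end{definition}

\begin{proposition}\label{prop:threshold}
We have $\delta_\cI>0$, and $\Gamma_\cI(\delta)<0$ if and only if $\delta<\delta_\cI$. If $\rho(\cI)=\rho_*$, then $\delta_\cI=1$.
\end{proposition}

In Example \ref{ex:trap}, $G_{\{1\}}(n)=n_1+9n_2n_3/(n_2+n_3)$, with $0/0=0$. After $k\ge1$ observations of $X_2$ and $X_3$, the bracket in \eqref{eq:Gamma} is at most $5k/4$ for even $k$ and $5k/4-9/(4k)$ for odd $k$. These bounds increase with $k$, and alternating between the two sources attains all of them. Hence
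\[
\Gamma_{\{1\}}(\delta)=\frac{5}{4(1-\delta)}-\frac{9(1-\delta)}{4\delta}\artanh\delta ,
\qquad \delta_{\{1\}}\approx0.263 .
\]
By Theorem \ref{thm:main} below, the trap exists for every smaller discount factor. From this value onward, society learns at speed $9/4$ whatever its prior.

\subsection{Efficient Information Aggregation}

A very inefficient set must have a low threshold. The next result gives the exact trade-off.

\begin{theorem}\label{thm:bound}
(a) If $\cI$ is subspace-optimal and $\rho(\cI)<\rho_*$, then
\[
\delta_\cI^{\,d(\cI)}\le \rho(\cI)^2/\rho_*^2 .
\]
(b) Let $1\le d<K$, $\delta\in(0,1)$ and $\varepsilon>0$. There is an environment with $K$ states and a subspace-optimal minimal spanning set $\cS$ such that $d(\cS)=d$, $\delta<\delta_\cS$ and $\rho(\cS)^2/\rho_*^2<\delta^d+\varepsilon$.
\end{theorem}

Together with the characterization in the next subsection, this gives a guarantee that is uniform over priors and signal structures.

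\begin{corollary}\label{cor:bound}
Every $\delta$-optimal path learns at speed at least $\delta^{K-1}\rho_*^2$. For each $K$ and each $\delta\in(0,1)$, the factor $\delta^{K-1}$ cannot be increased. In a given environment, the speed is $\rho_*^2$ for all priors and all $\delta$-optimal paths if and only if $\delta\ge\delta_\cI$ for every subspace-optimal $\cI$ with $\rho(\cI)<\rho_*$.
\end{corollary}

\subsection{Characterization of Long-Run Outcomes}

\begin{definition}
A path \emph{settles on} a subspace-optimal set $\cI$ if
\begin{enumerate}
\item[(i)] sources outside $\cI$ are observed finitely often;
\item[(ii)] $\tau_t-\rho(\cI)^2t$ converges to a finite limit; and
\item[(iii)] $\dist\big(m(t)/t,\Lambda(\cI)\big)=O(t^{-1/2})$.
\end{enumerate}
If $\cI$ is minimally spanning, we require in addition that $m(t)=t\lambda^\cI+O(1)$.
\end{definition}

\begin{theorem}\label{thm:main}
Fix any signal structure and any $\delta\in[0,1)$.

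(a) If $\cI$ is subspace-optimal and $\delta<\delta_\cI$, there is a nonempty open set of priors under which every $\delta$-optimal path uses only sources in $\cI$ and settles on $\cI$.

(b) Take any prior and any $\delta$-optimal path. The sources observed infinitely often form a spanning set. If $\cI$ is its core, then the path settles on $\cI$, and $\delta<\delta_\cI$.
\end{theorem}

In particular, the speed of learning always exists, and its possible values are exactly the numbers $\rho(\cI)^2$ with $\delta<\delta_\cI$. Under uniqueness the theorem takes the following form.

\begin{corollary}
Suppose that every subspace-optimal set is minimally spanning. Then every $\delta$-optimal path satisfies $m(t)=t\lambda^\cS+O(1)$ for some minimal spanning set $\cS$. A given $\cS$ arises from some prior if and only if it is subspace-optimal and $\delta<\delta_\cS$, and in that case it arises from an open set of priors.
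\end{corollary}

\subsection{Ties}

When several best sets tie, Theorem \ref{thm:main} places the frequencies near $\Lambda(\cI)$ without saying that they converge. They need not converge, even if no two sources are duplicates.

\begin{proposition}\label{prop:cycle}
Let $\delta=0$, and let six sources measure, with standard normal noise,
\[
\omega+3b_1,\quad \omega-9b_1,\quad \omega+3b_2,\quad \omega-9b_2,\quad
\omega-10b_1-2b_2,\quad \omega-2b_1-10b_2 .
\]
There is a nonempty open set of priors under which every myopic path satisfies
\[
\liminf_{t\to\infty}\frac{m_1(t)+m_2(t)}{t}<0.43
\qquad\text{and}\qquad
\limsup_{t\to\infty}\frac{m_1(t)+m_2(t)}{t}>0.57 .
\]
\end{proposition}

Society alternates between $\{1,2\}$ and $\{3,4\}$ in ever longer spells. Each switch is triggered by a single observation of source 5 or 6.

\section{Intuitions for Main Results}

This section is informal, and the proofs do not rely on it.

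\subsection{High-Level Argument}

At late dates the loss $1/\tau$ is almost linear over the planner's effective horizon, so the planner maximizes discounted gains in precision. Staying in $\cI$ yields $\rho(\cI)^2$ per period. Leaving yields at least $G_\cI$, and almost exactly $G_\cI$ if the prior is diffuse in the unexplored directions. This explains the role of $\Gamma_\cI$. A proper prior is never perfectly diffuse, so leaving is strictly better when $\Gamma_\cI=0$.

For Theorem \ref{thm:bound}, note that a fast escape from $\cI$ needs at most $d(\cI)+1$ sources. Rounding their frequencies up to whole observations wastes at most $d(\cI)$ periods, and this delay costs a factor $\delta^{d(\cI)}$.

\subsection{Why Rounding Losses Do Not Accumulate}

Because observations are indivisible, precision can fall short of its trend by an amount of order $1/t$ in period $t$. These shortfalls are not summable, so they might pay for infinitely many visits to inferior sources. The difficulty is greatest under ties, where different sources may be sampled at very different rates.

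We separate the heavily sampled sources from the rest, at a point where the counts have a large gap. While only heavy sources are used, their imbalances correct themselves, and the \emph{total} shortfall is of the order of the reciprocal of a heavy count. The number of interruptions is of the order of a light count. The ratio of the two is small enough to be summable over the intervals $[2^k,2^{k+1}]$. A certainty equivalent of the continuation value lets us make this argument for all discount factors at once.

\section{Conclusion}

The long-run outcomes of discounted learning from Gaussian sources are the subspace-optimal sets whose patience thresholds exceed the discount factor. The worst of them retains a fraction $\delta^{K-1}$ of the optimal speed. We have not determined whether the rate $O(t^{-1/2})$ for frequencies under ties can be improved to $O(1/t)$, which is the rate we prove under uniqueness. Our analysis is also confined to quadratic loss and a single payoff-relevant state.

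\appendix
\section{Appendix}

After some common tools, the proofs follow the order of the text, except that part (b) of Theorem \ref{thm:main} precedes part (a). Throughout, $\sigma$ is a random horizon with $\Pr(\sigma=s)=(1-\delta)\delta^{s-1}$ for $s\ge1$. The objective in \eqref{eq:Gamma} is then $\E[G_\cI(n(\sigma))-\rho(\cI)^2\sigma]$.

\subsection{Posterior Precision Function}

For positive definite $P$, let $\tau(P)=1/[P^{-1}]_{11}$. Then $\tau(P)=\min_{x\in\cH}x'Px$, and the minimizer $x=x(P)$ solves $Px=\tau(P)e_1$. Hence, for every $z\in\cH$,
\begin{equation}\label{eq:pyth}
(z-x)'Px=0,\qquad z'Pz-\tau(P)=(z-x)'P(z-x).
\end{equation}
It follows that, for any $n\ge0$,
\begin{equation}\label{eq:gain}
\tau\Big(P+\sum_jn_jc_jc_j'\Big)-\tau(P)=\min_{\xi:\,\xi_1=0}\Big\{\xi'P\xi+\sum_jn_j\big(c_j'(x+\xi)\big)^2\Big\}.
\end{equation}
Put $r_i=c_i'x(P)$ and $h_i=\max\{(c_i'\xi)^2:\xi_1=0,\ \xi'P\xi\le1\}$. For a single observation, \eqref{eq:gain} becomes
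\begin{equation}\label{eq:onestep}
\tau(P+c_ic_i')-\tau(P)=\frac{r_i^2}{1+h_i}.
\end{equation}
The number $h_i$ decreases as $P$ increases, and $h_i\le1/q$ if $P\succeq q\,c_ic_i'$. Also $\sqrt{h_i}$ is a seminorm of $c_i$.

The next fact is known; see \citet{BT90}.

\begin{lemma}\label{lem:bounded}
Fix a finite set $\cV\subset\R^K$ and an affine subspace $\mathcal Y$. The minimizer of $x'Px$ over $\mathcal Y$ is bounded, uniformly over all positive definite matrices $P=\sum_{v\in\cV}w_vvv'$ with $w_v\ge0$.
\end{lemma}

\begin{proof}
Parametrize $\mathcal Y$ as $y+Uz$, where $U$ has full column rank. The optimal $z$ is the weighted least squares solution of the equations $v'Uz=-v'y$, $v\in\cV$. By Cramer's rule and the Cauchy--Binet formula, it is an average of the solutions of the nonsingular square subsystems. The weight of a subsystem $J$ is proportional to its squared determinant times $\prod_{v\in J}w_v$. There are finitely many subsystems, and their solutions do not depend on $w$.
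\end{proof}

In each proof below, all precision matrices are of this form for one fixed set $\cV$ that contains the $c_i$. Constants, including those in $O(\cdot)$, may depend on $\cV$ and $\delta$. In particular $x(P)=O(1)$, and by \eqref{eq:onestep} every observation raises $\tau$ by $O(1)$.

\subsection{Two Lemmata on Optimal Paths}

Fix a $\delta$-optimal path and a subspace-optimal set $\cI$. Write $\rho=\rho(\cI)$ and $y_t=\tau_t-\rho^2t$. Consider any continuation from date $t$, with precisions $\tilde\tau_{t+s}$, and put $\tilde y_{t+s}=\tilde\tau_{t+s}-\rho^2(t+s)$. Its \emph{certainty equivalent} is the unique $\tilde a>-\rho^2(t+1)$ such that
\[
\Phi_t(\tilde a):=\E\Big[\frac1{\rho^2(t+\sigma)+\tilde a}\Big]=\E\Big[\frac1{\tilde\tau_{t+\sigma}}\Big].
\]
Let $a_t$ be the certainty equivalent of the actual continuation. Since $\Phi_t$ is strictly decreasing, optimality means that $a_t\ge\tilde a$ for every continuation.

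\begin{lemma}\label{lem:ce}
\begin{enumerate}
\item[(i)] $\tilde a=\sum_{s\ge1}w_s\tilde y_{t+s}$ for probability weights $w_s$ with $\sum_ssw_s\le1/(1-\delta)$. In particular $\tilde a=y_t+O(1)$.
\item[(ii)] If $\tau_t$ exceeds a suitable constant, then $\tilde a=\E[\tilde y_{t+\sigma}]+O(1/\tau_t)$.
\item[(iii)] If $a_t<a_{t-1}$, then $a_{t-1}\le y_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The definition of $\tilde a$ can be written as
\[
\E\big[(\tilde y_{t+\sigma}-\tilde a)\psi(\sigma)\big]=0,\qquad
\psi(s)=\frac{1}{\tilde\tau_{t+s}\,(\rho^2(t+s)+\tilde a)} .
\]
Since $\psi$ is positive and decreasing, Chebyshev's association inequality gives
\begin{equation}\label{eq:cheb}
\E[\sigma\psi(\sigma)]\le\E[\sigma]\,\E[\psi(\sigma)]=\E[\psi(\sigma)]/(1-\delta).
\end{equation}
Together with $\tilde y_{t+s}=y_t+O(s)$, this proves (i).

For large $\tau_t$, both factors in the denominator of $\psi(s)$ equal $\tau_t+O(s)$ and exceed $\tau_t/2$. So $\tau_t^2\psi(s)=1+O(s/\tau_t)$. As $\tilde y_{t+s}-\tilde a=O(s)$, part (ii) follows.

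Finally, conditioning on whether $\sigma=1$ gives
\[
\frac{1-\delta}{\rho^2t+a_{t-1}}+\delta\,\Phi_t(a_{t-1})=\frac{1-\delta}{\rho^2t+y_t}+\delta\,\Phi_t(a_t).
\]
If $a_t<a_{t-1}$, then $\Phi_t(a_t)>\Phi_t(a_{t-1})$, which implies (iii).
\end{proof}

For nonempty $\cB\subseteq\cI$, let $\cX_\cB=\{x\in\cH:c_i'x=\rho\text{ for all }i\in\cB\}$. This set contains $x^*$. Define
\[
\bar\tau(P)=\min_{x\in\cX_\cB}x'Px,\qquad \gap(P)=\bar\tau(P)-\tau(P)\ge0,\qquad H_t=\bar\tau(P_t)-\rho^2t\ge y_t .
\]
An observation from $\cB$ raises $\bar\tau$ by exactly $\rho^2$, so it leaves $H_t$ unchanged.

\begin{lemma}\label{lem:correct}
There are constants $\gamma_0$ and $L_0$ with the following property. Suppose that $P_t=P^\circ+\sum_{i\in\cB}q_ic_ic_i'$, where $P^\circ$ is positive definite, $q_i\ge R$ for all $i\in\cB$, and
\[
\max\{1,\ \|P^\circ\|,\ \gap(P_t)\}\le R/\gamma_0 .
\]
Then $a_t\ge\min\{y_t,\ H_t-L_0/R\}$.
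\end{lemma}

\begin{proof}
We claim that for any $P$ satisfying these hypotheses, some $i\in\cB$ has
\begin{equation}\label{eq:claim}
\gap(P+c_ic_i')\le\max\{\gap(P),\ L_0/R\}.
\end{equation}
If $\gamma_0\ge L_0$, the new matrix satisfies the hypotheses again. Iterating gives a continuation with $\tilde y_{t+s}\ge\min\{y_t,H_t-L_0/R\}$ for all $s$, and the lemma follows from Lemma \ref{lem:ce}(i).

To prove the claim, let $x=x(P)$, $u_i=r_i-\rho$ and $\bar u=\max_{i\in\cB}|u_i|$. All sums below are over $\cB$. By \eqref{eq:pyth}, $\sum q_iu_i^2\le\gap(P)\le R/\gamma_0$. Thus $\bar u\le\rho/2$ when $\gamma_0$ is large.

If $r_i^2\ge\rho^2(1+1/q_i)$ for some $i\in\cB$, then by \eqref{eq:onestep} source $i$ raises $\tau$ by at least $\rho^2$, and \eqref{eq:claim} holds. Otherwise $q_iu_i\le\rho/2$ for every $i\in\cB$. Let $z$ be the point of $\cX_\cB$ nearest to $x$ in Euclidean distance, so that $\|z-x\|=O(\bar u)$. The first identity in \eqref{eq:pyth} gives
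\[
\sum q_ir_iu_i=(z-x)'P^\circ x=O(R\bar u/\gamma_0).
\]
Each positive term on the left is at most $3\rho^2/4$, and each $r_i$ is at least $\rho/2$. Therefore
\[
\frac\rho2\sum q_i|u_i|\le\frac32N\rho^2+O(R\bar u/\gamma_0).
\]
Since $R\bar u\le\sum q_i|u_i|$, the last term can be absorbed on the left when $\gamma_0$ is large. We obtain $\sum q_i|u_i|\le6N\rho$, and so $\bar u=O(1/R)$. Then
\[
\gap(P)\le(z-x)'P(z-x)=\sum q_iu_i^2+O(R\bar u^2)=O(1/R).
\]
By \eqref{eq:onestep}, any $i\in\cB$ changes the gap by $\rho^2-r_i^2/(1+h_i)=O(1/R)$. The constants in these last bounds do not depend on $\gamma_0$, so \eqref{eq:claim} holds for a suitable $L_0$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:dual}}

Consider the linear program of minimizing $\sum_{i\in\overline\cA}|\beta_i|$ subject to $\sum_{i\in\overline\cA}\beta_ic_i=e_1$. Its basic solutions are the vectors $\beta^\cS$ for minimal spanning $\cS\subseteq\overline\cA$. So its value is $1/\rho$, and its optimal solutions are the convex combinations of the $\beta^\cS$ over best sets. Part (i) follows from $1=\sum_i\beta_i^\cS c_i'x$ for a best set $\cS$.

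The dual program maximizes $v_1$ subject to $|c_i'v|\le1$ for $i\in\overline\cA$. By strict complementarity \citep{GT56}, it has a solution $v$ at which a constraint binds if and only if the corresponding variable is nonzero in some primal solution. Take $x^*=\rho v$. Complementary slackness gives the signs in (ii).

After the sign change, every best set satisfies $\sum_i\lambda_i^\cS c_i=\rho e_1$. Conversely, if $\lambda\ge0$ is supported in $\cI$ and satisfies this equation, then multiplying by $x^*$ gives $\sum_i\lambda_i=1$. So $\lambda/\rho$ is a primal solution, which proves (iii). \qed

\subsection{Proof of Proposition \ref{prop:threshold}}

Assume $\cI\ne[N]$, and write $\rho=\rho(\cI)$. We have $0\le G_\cI(n(s))\le O(s)$, so the series in \eqref{eq:Gamma} converges uniformly in the sequence and locally uniformly in $\delta$. Hence the maximum is attained and $\Gamma_\cI$ is continuous.

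The first bracket in \eqref{eq:Gamma} is always negative. Indeed, $G_\cI(n(1))=0$ if $j_1\notin\overline\cI$, and $G_\cI(n(1))=(c_{j_1}'x^*)^2<\rho^2$ if $j_1\in\overline\cI\setminus\cI$. So $\Gamma_\cI(0)<0$.

Next suppose that $\Gamma_\cI(\delta)\ge0$ and $\delta<\delta'<1$. Let $\Delta_s$ be the increments of $G_\cI(n(s))-\rho^2s$ along a maximizing sequence, and let $\pi=\delta/\delta'$. Then
\[
0\le\sum_{s\ge1}\delta^{s-1}\Delta_s=\sum_{T\ge1}(1-\pi)\pi^{T-1}\sum_{s\le T}(\delta')^{s-1}\Delta_s ,
\]
so one of the inner sums is nonnegative. Following the sequence for $T$ periods and then returning to $\cI$ shows that $\Gamma_\cI(\delta')\ge0$. Thus $\{\delta:\Gamma_\cI(\delta)<0\}=[0,\delta_\cI)$, with $\delta_\cI>0$.

If $\rho=\rho_*$, the best sets of $\cI$ are best sets of $[N]$. The vector $x^*$ given by Lemma \ref{lem:dual} for $[N]$ then lies in $\cX_\cI$. So every bracket in \eqref{eq:Gamma} is nonpositive, and the first is negative. Hence $\delta_\cI=1$. \qed

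\subsection{Proof of Theorem \ref{thm:bound}}

\emph{Part (a).} Write $d=d(\cI)$ and $\rho=\rho(\cI)$. Let $\hat x$ minimize $\max_{j\in[N]}(c_j'x)^2$ over $\cX_\cI$, with value $\hat\rho^2$. By Lemma \ref{lem:dual}(i), $\hat\rho^2\ge\rho_*^2>\rho^2$. So the sources that attain the maximum at $\hat x$ lie outside $\cI$.

By optimality of $\hat x$, zero is a convex combination of the projections on $W_\cI$ of the vectors $(c_j'\hat x)c_j$, over these sources. By Carath\'eodory's theorem, the weights $w_j$ can be supported on at most $d+1$ sources. Then $\hat x$ minimizes the convex function $\sum_jw_j(c_j'x)^2$ over $\cX_\cI$, so $G_\cI(kw)=k\hat\rho^2$ for all $k\ge0$.

For $k=1,2,\dots$, the integer vectors $(\lceil kw_j\rceil)_j$ are nondecreasing, and the $k$-th has coordinate sum at most $k+d$. A sequence of sources that passes through all of them has $n(k+d)\ge kw$. Thus $G_\cI(n(s))\ge\hat\rho^2(s-d)^+$, and
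\[
\Gamma_\cI(\delta)\ge\E\big[\rho_*^2(\sigma-d)^+-\rho^2\sigma\big]=\frac{\delta^d\rho_*^2-\rho^2}{1-\delta}.
\]
So $\delta^d<\rho^2/\rho_*^2$ whenever $\delta<\delta_\cI$.

\medskip
\emph{Part (b).} Let $k=K-d$. Choose $\rho>0$ with $\delta^d<\rho^2<1$, and choose $\eta>0$. Let $\cS$ consist of $k$ sources that measure
\[
k\rho\,(\omega+b_1+\dots+b_{k-1}),\quad k\rho\,b_1,\ \dots,\ k\rho\,b_{k-1}.
\]
Add $d+1$ outside sources that measure
\[
\omega+\eta\,(b_k+\dots+b_{K-1}),\quad b_k,\ \dots,\ b_{K-1}.
\]
Then $\overline\cS=\cS$, so $\cS$ is subspace-optimal, with $\rho(\cS)=\rho$ and $d(\cS)=d$. Moreover $\rho_*\ge1/(1+d\eta)$.

The last $d$ coordinates of $x\in\cX_\cS$ are free. Suppose that $n$ contains $\ell$ outside observations. If some outside source is unobserved, these observations contribute nothing to $G_\cS(n)$. Otherwise, setting the free coordinates to zero shows that they contribute at most the count of the first outside source, which is at most $\ell-d$. So the bracket in \eqref{eq:Gamma} is at most $(\ell-d)^+-\rho^2\ell$.

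This bound falls by $\rho^2$ at each of the first $d$ outside observations, and rises by $1-\rho^2$ at each later one. Its discounted value is negative if there are at most $d$ outside observations. Otherwise let $s_1<s_2<\cdots$ be their dates. We have $s_\ell\le s_d-d+\ell$ for $\ell\le d$, and the reverse inequality for $\ell>d$. The discounted value is therefore at most
\[
\delta^{s_d-d}\Big(-\rho^2\,\frac{1-\delta^d}{1-\delta}+(1-\rho^2)\frac{\delta^d}{1-\delta}\Big)
=\delta^{s_d-d}\,\frac{\delta^d-\rho^2}{1-\delta}<0 .
\]
Hence $\delta<\delta_\cS$. It remains to take $\rho^2$ close to $\delta^d$ and $\eta$ small. \qed

\subsection{Proof of Theorem \ref{thm:main} Part (b)}

Let $\cV$ consist of the $c_i$ and the columns of $P_0^{1/2}$. Let $\cA$ be the set of sources observed infinitely often, and write $x_t=x(P_t)$. In this proof constants may also depend on the path.

\subsubsection{Preliminary Steps}

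By Lemma \ref{lem:dual}(i) and \eqref{eq:onestep}, at every date some source raises precision by at least $\rho_*^2/(1+\max_ih_i(P_0))$. If $\tau_t$ had a finite limit, then at a late date a single observation could take precision above that limit. This deviation would be better at every future date. So $\tau_t\to\infty$.

If $\cA$ were not spanning, some $z\in\cH$ would be orthogonal to every $c_i$ with $i\in\cA$, and $\tau_t\le z'P_tz$ would be bounded. Thus $\cA$ is spanning. Let $\cI$ be its core, let $\rho=\rho(\cI)$, and take $x^*$ from Lemma \ref{lem:dual} applied to $\cA$. Define
\[
D_t=(x^*-x_t)'P_t(x^*-x_t)+\sum_{j\notin\cI}m_j(t)\ \ge0 .
\]
The first term equals $(x^*)'P_tx^*-\tau_t$. Choose $g\in(0,1]$ such that $(c_j'x^*)^2\le\rho^2-g$ for all $j\in\overline\cA\setminus\cI$. Sources outside $\overline\cA$ are observed finitely often, so there is a constant $L$ with
\begin{equation}\label{eq:D}
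gD_t\le L-y_t .
\end{equation}
In particular, $y_t$ and $a_t$ are bounded above.

For $i\in\cA$ we have $h_i(P_t)\le1/m_i(t)\to0$. By the seminorm property,
\[
\varepsilon_t:=\rho^2\max_{i\in\overline\cA}h_i(P_t)\to0 .
\]
Choosing myopically within $\overline\cA$ from date $t$ onward gains at least $\rho^2-\varepsilon_t$ in each period, by Lemma \ref{lem:dual}(i) and \eqref{eq:onestep}. Lemma \ref{lem:ce}(i) then gives $a_t\ge y_t-\varepsilon_t/(1-\delta)$. By Lemma \ref{lem:ce}(iii), this implies $a_t\ge a_{t-1}-\varepsilon_t/(1-\delta)$. Hence $a_t$, $y_t$ and $D_t$ are all $o(t)$.

\subsubsection{Convergence of the Remainder}

Fix a large $t$, and put
\[
M=1+\max_{s\le2t}D_s,\qquad \gamma=\Big(\frac{t}{NM}\Big)^{1/(N+1)},\qquad R_k=M\gamma^k\quad(0\le k\le N+1).
\]
Since $M=o(t)$, we have $\gamma\to\infty$ as $t\to\infty$. We claim that
\begin{equation}\label{eq:dyadic}
a_{t'}\ge a_t-O(1/\gamma)\qquad\text{for }t\le t'\le2t .
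\end{equation}

At each date $s\in(t,2t]$, one of the $N+1$ open intervals $(R_k,R_{k+1})$ contains none of the $N$ counts $m_i(s)$. Take the smallest such $k$, and let $\cB=\{i:m_i(s)\ge R_{k+1}\}$. This set is nonempty because $R_{N+1}=t/N$. It lies in $\cI$ because $m_j(s)\le D_s<R_0$ for $j\notin\cI$. Furthermore,
\[
\Big\|P_0+\sum_{j\notin\cB}m_j(s)c_jc_j'\Big\|=O(R_k),\qquad \gap(P_s)\le D_s\le R_k,
\]
where the second bound uses $x^*\in\cX_\cB$. For large $t$, Lemma \ref{lem:correct} therefore applies at date $s$ with $R=R_{k+1}$.

The pair $(k,\cB)$ changes only when a count reaches or passes one of the $R_k$. Counts are nondecreasing, so $(t,2t]$ splits into at most $2N(N+2)+1$ blocks on which the pair is constant. Within a block, sources outside $\cB$ are observed at most $NR_k$ times. Cutting the block at those dates gives at most $NR_k+1$ runs, on each of which $H_s$ takes a single value $H$.

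Suppose that $a_s<a_{s-1}$ at a date $s$ in a run. Lemma \ref{lem:ce}(iii) gives $a_s<a_{s-1}\le y_s\le H$. Since $a_s<y_s$, Lemma \ref{lem:correct} gives $a_s\ge H-L_0/R_{k+1}$. So every downward step in the run starts and ends in the interval $[H-L_0/R_{k+1},H]$. The net decline of $a$ over any consecutive steps of the run is thus at most $L_0/R_{k+1}$. Each block contributes a net decline of at most $(NR_k+1)L_0/R_{k+1}=O(1/\gamma)$, which proves \eqref{eq:dyadic}.

Apply \eqref{eq:dyadic} along $t,2t,4t,\dots$. It first gives $a_t\ge-O(\log t)$. By \eqref{eq:D} we then have $M=O(\log t)$, and so $1/\gamma=O(t^{-1/(N+2)})$. A second application gives
\[
\inf_{t'\ge t}a_{t'}\ge a_t-O(t^{-1/(N+2)}).
\]
As $a_t$ is bounded above, it converges to a finite limit. By Lemma \ref{lem:ce}(ii), $\bar y_t:=\E[y_{t+\sigma}]$ has the same limit. So does $y_t$, because $(1-\delta)y_{t+1}=\bar y_t-\delta\bar y_{t+1}$.

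\subsubsection{Long-Run Frequencies}

By \eqref{eq:D}, $D_t$ is now bounded. Hence sources outside $\cI$ are observed finitely often, and
\begin{equation}\label{eq:resid}
\sum_{i\in\cI}m_i(t)\,(c_i'x_t-\rho)^2=O(1).
\end{equation}
The equation $P_tx_t=\tau_te_1$ gives $\sum_{i\in\cI}m_i(t)(c_i'x_t)c_i=\rho^2t\,e_1+O(1)$. By \eqref{eq:resid} and the Cauchy--Schwarz inequality,
\[
\sum_{i\in\cI}\frac{m_i(t)}t\,c_i=\rho e_1+O(t^{-1/2}).
\]
By \citet{Hoffman}, the distance from a nonnegative vector $\mu$ to a nonempty polyhedron $\{\lambda\ge0:A\lambda=b\}$ is at most a constant times $\|A\mu-b\|$. With Lemma \ref{lem:dual}(iii), this gives $\dist(m(t)/t,\Lambda(\cI))=O(t^{-1/2})$.

\subsubsection{Bounded Residuals for a Minimal Spanning Set}

Suppose that $\cI$ is minimally spanning, and write $\lambda=\lambda^\cI$. Then $m(t)/t\to\lambda$. Consider any count vector $q$ that agrees with the final counts outside $\cI$, and write $\tau(q)$ and $r_k(q)$ for the associated quantities. The vectors $c_k$, $k\in\cI$, are linearly independent, and $\rho e_1=\sum_k\lambda_kc_k$. So the equation $Px=\tau e_1$ yields
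\begin{equation}\label{eq:foc}
q_kr_k(q)=\lambda_k\tau(q)/\rho+O(1)\qquad(k\in\cI).
\end{equation}

Let $t$ be large, and suppose that the source $i$ chosen in period $t+1$ has $m_i(t)\ge\lambda_it+B$ for some $B>0$. There is $j\in\cI$ with $m_j(t)\le\lambda_jt$. Consider the deviation that observes $j$ in period $t+1$ and leaves all later choices unchanged.

At date $t+s$, the two paths add $i$ or $j$ to a common count vector $q$, which is $m(t)$ plus $s-1$ observations. We have $\tau(q)=\rho^2t+O(s)$. Hence \eqref{eq:foc} gives $r_k(q)=\rho\lambda_kt/m_k(t)+O(s/t)$ for $k\in\cI$, and also $h_k=O(1/t)$. By \eqref{eq:onestep},
\[
\tilde\tau_{t+s}-\tau_{t+s}
=\rho^2\Big[\Big(\frac{\lambda_jt}{m_j(t)}\Big)^2-\Big(\frac{\lambda_it}{m_i(t)}\Big)^2\Big]+O(s/t)
\ge\frac{\rho^2B-L's}{t}
\]
for a constant $L'$ independent of $B$, $s$ and $t$.

The deviation lowers the normalized loss by $\E[(\tilde\tau_{t+\sigma}-\tau_{t+\sigma})\psi(\sigma)]$, where now $\psi(s)=1/(\tilde\tau_{t+s}\tau_{t+s})$. This function is nonincreasing, so \eqref{eq:cheb} holds for it. The deviation is therefore profitable if $\rho^2B>L'/(1-\delta)$. It follows that $m_i(t)\le\lambda_it+O(1)$ for all $i\in\cI$. Since these counts sum to $t-O(1)$, we conclude that $m(t)=t\lambda+O(1)$.

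\subsubsection{The Threshold Inequality}

We return to a general $\cI$. Since $\cA\subseteq\cI\subseteq\overline\cA$, the sets $\cA$ and $\cI$ span the same subspace. By \eqref{eq:resid}, $c_i'x_t\to\rho$ for $i\in\cA$. So along a subsequence of dates, $x_t$ converges to some $\bar x\in\cX_\cI$.

Suppose that $\Gamma_\cI(\delta)\ge0$. Then $\delta>0$. Let $j_1,j_2,\dots$ attain the maximum in \eqref{eq:Gamma}, and use this sequence as a continuation from date $t$. Its gain after $s$ periods is given by \eqref{eq:gain}. For fixed $s$, the minimizers $\xi_t$ in \eqref{eq:gain} have $\xi_t'P_t\xi_t=O(1)$. They are therefore bounded, and their limit points lie in $W_\cI$. Along the subsequence,
\[
\liminf_t\,(\tilde\tau_{t+s}-\tau_t)\ge\hat G(s):=\min_{\xi\in W_\cI}\Big\{\xi'P_0\xi+\sum_jn_j(s)\big(c_j'(\bar x+\xi)\big)^2\Big\}\ge G_\cI(n(s)).
\]
We have shown that $a_t-y_t\to0$. Optimality, Lemma \ref{lem:ce}(ii) and Fatou's lemma now give
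\[
0\ge\E[\hat G(\sigma)-\rho^2\sigma]\ge\E[G_\cI(n(\sigma))-\rho^2\sigma]=\Gamma_\cI(\delta)\ge0 .
\]
So $\hat G(s)=G_\cI(n(s))$ for every $s$. As $P_0$ is positive definite, the minimizer in $\hat G(s)$ must be $\xi=0$, and $\bar x$ attains $G_\cI(n(s))$.

The first-order condition says that $\sum_{k\le s}(c_{j_k}'\bar x)c_{j_k}$ is orthogonal to $W_\cI$ for every $s$. Taking differences, for each $k$ either $c_{j_k}'\bar x=0$ or $j_k\in\overline\cI$. In the second case $c_{j_k}'\bar x=c_{j_k}'x^*$. In both cases $(c_{j_k}'\bar x)^2\le\rho^2$, and the inequality is strict for $k=1$. Thus $G_\cI(n(s))<\rho^2s$ for all $s$, which contradicts $\Gamma_\cI(\delta)\ge0$. By Proposition \ref{prop:threshold}, $\delta<\delta_\cI$. \qed

\subsection{Proof of Theorem \ref{thm:main} Part (a)}

Write $\rho=\rho(\cI)$, and choose $\lambda\in\Lambda(\cI)$ with support $\cI$. For large $T$ and small $\eta\in(0,1)$, consider the priors
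\[
P_0=Q+T\sum_{i\in\cI}\lambda_ic_ic_i',\qquad
Q=\sum_{k\le l}w_{kl}\,(e_k+e_l)(e_k+e_l)',\qquad 0<w_{kl}<\eta ,
\]
where $e_1,\dots,e_K$ are the coordinate vectors. The matrices $(e_k+e_l)(e_k+e_l)'$ form a basis of the symmetric matrices, so these priors form an open set. Let $\cV$ consist of the $c_i$ and the vectors $e_k+e_l$. All constants are then independent of $T$, $\eta$ and $w$.

By Jensen's inequality, $\sum_i\lambda_i(c_i'x)^2\ge\rho^2$ for $x\in\cH$. Hence $y_0=\tau_0\ge\rho^2T$. Take $\cB=\cI$, $P^\circ=Q$ and $R=T\min_{i\in\cI}\lambda_i$ in Lemma \ref{lem:correct}. As long as only sources in $\cI$ are observed, $H_t$ equals the constant
\[
H=\rho^2T+\min_{x\in\cX_\cI}x'Qx\in[\rho^2T,\ \rho^2T+O(\eta)].
\]
We show by induction on $t$ that the first $t$ choices lie in $\cI$ and that
\begin{equation}\label{eq:induct}
a_t\ge\rho^2T-L_0/R .
\end{equation}
At $t=0$ the gap is $H-y_0=O(\eta)$, so Lemma \ref{lem:correct} gives \eqref{eq:induct} for large $T$.

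Assume the claim at $t$, and suppose that the choice in period $t+1$ lies outside $\cI$. Let $n(s)$ count the next $s$ choices. The minimum defining $G_\cI(n(s))$ is attained at a point of norm $O(1)$. To see this, apply Lemma \ref{lem:bounded} to $\sum_jn_j(s)c_jc_j'$ plus a vanishing multiple of the identity. Evaluating $x'P_{t+s}x$ at this point gives
\[
\tau_{t+s}\le\rho^2(T+t)+G_\cI(n(s))+O(\eta).
\]
By Lemma \ref{lem:ce}(ii),
\[
a_t\le\rho^2T+\Gamma_\cI(\delta)+O(\eta)+O(1/T).
\]
Since $\Gamma_\cI(\delta)<0$, this contradicts \eqref{eq:induct} when $\eta$ is small and $T$ is large. So the choice lies in $\cI$.

Next, $y_{t+1}\ge y_t-\rho^2\ge a_t-O(1)$. By \eqref{eq:induct}, $\gap(P_{t+1})=H-y_{t+1}=O(1)$, so Lemma \ref{lem:correct} applies at $t+1$. If $a_{t+1}\ge a_t$, the induction step is done. Otherwise $a_{t+1}<y_{t+1}$ by Lemma \ref{lem:ce}(iii), and Lemma \ref{lem:correct} gives $a_{t+1}\ge H-L_0/R$. This completes the induction.

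The path thus stays in $\cI$, and $y_t$ is bounded. By part (b), it settles on the core $\cI'$ of a spanning subset of $\cI$. Comparing speeds gives $\rho(\cI')=\rho$. So the best sets of $\cI'$ are best sets of $\cI$, and $\Lambda(\cI')\subseteq\Lambda(\cI)$. If $\cI$ is minimally spanning, then $\cI'=\cI$. Hence the path settles on $\cI$. \qed

\subsection{Proof of Proposition \ref{prop:cycle}}

Write $c_i=(1,v_i')'$, so that $v_1,\dots,v_6$ are
\[
(3,0),\quad(-9,0),\quad(0,3),\quad(0,-9),\quad(-10,-2),\quad(-2,-10).
\]
Partition the precision matrix as $\left(\begin{smallmatrix}\alpha&u'\\u&M\end{smallmatrix}\right)$, where $M$ is $2\times2$. Then $\tau=\alpha-u'M^{-1}u$. Source $i$ adds $1$ to $\alpha$, adds $v_i$ to $u$, and adds $v_iv_i'$ to $M$. So a myopic agent minimizes
\begin{equation}\label{eq:obj}
(u+v_i)'(M+v_iv_i')^{-1}(u+v_i).
\end{equation}

Fix a small $\eta>0$ and then a large $T$. Take the open set of priors with $\alpha>1$, with $u$ within $\eta$ of $(1,3)$, and with every entry of $M-TI$ smaller than $1$ in absolute value. At all dates, $u$ is within $\eta$ of an integer point $\bar u$. Let $p=M_{11}/M_{22}$. We will check that the conditions
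\begin{equation}\label{eq:inv}
2/3\le p\le3/2,\qquad |M_{12}|\le\eta M_{11}
\end{equation}
hold at all dates. Under these conditions, and for $\bar u$ in a fixed finite set, $M_{11}$ times \eqref{eq:obj} equals $f(\bar u+v_i)+O(\eta)$, where $f(z)=z_1^2+pz_2^2$. The table lists $f(\bar u+v_i)$ at seven points.
\[
\begin{array}{c|cccccc}
\bar u& i=1&i=2&i=3&i=4&i=5&i=6\\\hline
(-5,3)&4+9p&196+9p&25+36p&25+36p&225+p&49+49p\\
(-2,3)&1+9p&121+9p&4+36p&4+36p&144+p&16+49p\\
(1,3)&16+9p&64+9p&1+36p&1+36p&81+p&1+49p\\
(4,3)&49+9p&25+9p&16+36p&16+36p&36+p&4+49p\\
(-6,1)&9+p&225+p&36+16p&36+64p&256+p&64+81p\\
(-3,1)&p&144+p&9+16p&9+64p&169+p&25+81p\\
(0,1)&9+p&81+p&16p&64p&100+p&4+81p
\end{array}
\]
For $p\in[2/3,3/2]$, source 1 is best by a margin of at least $1$ in every row except $(4,3)$. In that row, source 2 beats sources 1, 3, 4 and 6 by at least $1$. So the agent at $(4,3)$ chooses source 2 if $p<11/8-O(\eta)$, source 5 if $p>11/8+O(\eta)$, and one of these two in between.

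Starting from $(1,3)$, the point $\bar u$ therefore follows the cycle
\[
(1,3)\to(4,3)\to(-5,3)\to(-2,3)\to(1,3).
\]
Each lap uses source 1 three times and source 2 once. It adds $108$ to $M_{11}$ and leaves the rest of $M$ unchanged. Thus $p$ rises in steps of size $O(1/T)$ until source 5 is chosen, which happens at $p=11/8+O(\eta)$. Three observations of source 1 follow:
\[
(4,3)\to(-6,1)\to(-3,1)\to(0,1)\to(3,1).
\]
Call this whole episode a \emph{spell}. The environment is symmetric under exchanging $b_1$ and $b_2$, which replaces $p$ by $1/p$ and $(1,3)$ by $(3,1)$. So the next spell uses sources 3 and 4, and it returns $\bar u$ to $(1,3)$ at $p=8/11+O(\eta)$. The spells then continue to alternate.

We now verify \eqref{eq:inv} by induction along the path. The ratio $p$ stays within $O(\eta)$ of $[8/11,11/8]$, and hence in $[2/3,3/2]$. Each spell multiplies one diagonal entry of $M$ by at least $5/4$, and it changes $M_{12}$ only once, by $20$. After $k$ complete spells and throughout the next one, we therefore have
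\[
|M_{12}|\le1+20(k+1),\qquad M_{11}+M_{22}\ge(T-1)(1+k/4).
\]
For large $T$ these bounds imply the second condition in \eqref{eq:inv}.

The diagonal of $M$ grows geometrically in the number of spells, so only $O(\log t)$ spells occur by date $t$. Consequently
\[
M_{11}=27\big(m_1(t)+m_2(t)\big)+O(\log t),\qquad M_{22}=27\big(m_3(t)+m_4(t)\big)+O(\log t),
\]
and $m_5(t)+m_6(t)=O(\log t)$. It follows that $(m_1(t)+m_2(t))/t=p/(1+p)+o(1)$. At the ends of spells, this share is alternately $11/19+O(\eta)$ and $8/19+O(\eta)$. Since $11/19>0.57$ and $8/19<0.43$, the proposition follows. \qed

\end{document}
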